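# Landmark Loreg: Nodewise $L_0$ Regression for Recovering a Sparse Precision Matrix from Few Entries of Its Inverse

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose Landmark Loreg, a nodewise $L_0$ regression method that recovers a sparse $p\times p$ precision matrix from adaptively chosen entries of the covariance matrix. Earlier near-linear query bounds require a graph of small treewidth. We remove this requirement. For every connected graph of maximum degree $d$ and a generic precision matrix on it, $O(d^2(d+\log p)\,p\log p)$ queries suffice in expectation. For fixed $d$, this is optimal up to logarithmic factors. Without genericity, order $p^2$ queries can be necessary even when $d=4$. We show that a sign condition restores a subquadratic bound: every connected attractive model can be recovered from $O_d(p^{2-1/(d+1)}\log^3p)$ queries. Moreover, every connected unweighted graph can be reconstructed from $O((dp\log p)^{3/2})$ effective resistance queries. The last two results allow exact cancellations, which we control through a divisible sandpile.

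## 1 Introduction

The zero pattern of a precision matrix records which pairs of Gaussian variables interact directly (Lauritzen, 1996). Let $\Sigma$ be a $p\times p$ positive definite covariance matrix and let $\Omega=\Sigma^{-1}$. The graph $G$ of $\Omega$ joins $i\ne j$ when $\Omega_{ij}\ne0$. The same objects describe electrical networks, where $\Omega$ is a grounded Laplacian and the entries of $\Sigma$ are given by effective resistances.

If $G$ has maximum degree $d$, then $\Omega$ has $O(dp)$ nonzero entries, whereas $\Sigma$ is usually dense. Standard methods nevertheless start from all $p^2$ covariances. Lugosi et al. (2021) introduced the *covariance query* model, in which an algorithm chooses pairs $(i,j)$ adaptively and receives the exact values $\Sigma_{ij}$. The problem is to recover $G$ with far fewer than $p^2$ queries.

Under a genericity assumption, Lugosi et al. (2021) obtain near-linear query and time bounds for trees, for graphs with small two-connected blocks, and for graphs of bounded treewidth, all of bounded degree. Their algorithms recurse on small balanced separators. Most bounded-degree graphs, including all expanders, have no such separators. As far as we know, it has remained open whether general bounded-degree graphs can be recovered with subquadratically many queries.

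A related line of work reconstructs a graph from a metric on its vertices. For shortest-path distances and bounded degree, Mathieu and Zhou (2013) use $p^{3/2}\operatorname{polylog}(p)$ queries; see also Kannan et al. (2018). For effective resistances, Bennett et al. (2025) develop testing and verification algorithms, and reconstruct a graph from a given tree decomposition of small width. We know of no earlier subquadratic bound for general bounded-degree graphs in this model. Genericity is unavailable for unweighted graphs, whose symmetries can produce many exact cancellations.

Our approach comes from nodewise regression (Meinshausen and Bühlmann, 2006). Its $L_0$ form needs no condition number bound (Misra et al., 2020; Kelner et al., 2020). In Nodewise Loreg, Shu et al. (2024) compute each column of $\Omega$ by the SDAR algorithm (Huang et al., 2018), which alternates an unpenalized fit on a small active set with an inspection of the residual correlations. Since the fit involves no shrinkage, its population residual correlations vanish exactly once the active set is correct.

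We propose Landmark Loreg, which turns this exactness into a saving in queries. It imposes the normal equations only at a few rows of $\Sigma$, called landmarks, and shares these rows among many regressions. The difficulty is that a wrong sparse solution may satisfy all the landmark equations. For generic $\Omega$, every such ambiguity exposes a small separator, behind which we recurse. For attractive $\Omega$, we use the support of the residual to choose new landmarks, much as SDAR uses the residual to choose new regressors.

The generic result settles the query complexity for bounded-degree graphs up to logarithmic factors. The nongeneric results break the quadratic barrier, but we do not claim that their exponents are optimal. All our bounds count queries. The sparse regressions are solved by exhaustive search in $p^{O(d)}$ operations, so we do not match the near-linear running time that Lugosi et al. (2021) achieve on their smaller classes.

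Several ingredients are borrowed. The link between ranks and separators is due to Sullivant et al. (2010) and was used for queries by Lugosi et al. (2021). We also use $\varepsilon$-nets (Haussler and Welzl, 1987), the uniqueness criterion for sparse solutions (Donoho and Elad, 2003), the weight updates of online set cover (Alon et al., 2009), and the divisible sandpile (Levine and Peres, 2009). Our Lemma 5 adapts the halving argument of Thorup and Zwick (2001), on which Mathieu and Zhou (2013) also rely.

Section 2 describes the algorithms, Section 3 states the upper and lower bounds, and Section 4 lists remaining questions. All proofs are in the Supplementary Materials.

## 2 Method

### 2.1 Notation

Let $[p]=\{1,\dots,p\}$ with $p\ge4$. We write $\Sigma_{RA}$ for the submatrix with rows in $R$ and columns in $A$, and $*$ for a full index set. The vector $e_j$ is the $j$th standard basis vector, $1_A$ is the indicator of $A$, and $\mathbf 1=1_{[p]}$. For a vector $c$, put $c(A)=\sum_{y\in A}c(y)$. Inequalities between vectors hold entrywise. The neighbors of $j$ in $G$ form $N(j)$, and $N[j]=N(j)\cup\{j\}$.

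A set $C$ *separates* $A$ from $R$ if it meets every path from $A$ to $R$, including paths with one vertex. The *span of $A$ at the landmarks $R$* is
$$
\mathrm{cl}_R(A)=\{v\in[p]:\ \Sigma_{Rv}\text{ lies in the column space of }\Sigma_{RA}\}.
$$

Given conductances $\gamma_{uv}>0$ on the edges of $G$, the Laplacian is $(Lf)(u)=\sum_{v\in N(u)}\gamma_{uv}\{f(u)-f(v)\}$.

An algorithm may be randomized and uses exact real arithmetic, but it must always return the correct answer. Its *cost* is the expected number of queries. Constants in $O(\cdot)$ are absolute, and those in $O_d(\cdot)$ depend only on $d$.

### 2.2 $L_0$ regression at landmarks

The column $\Omega_{*j}$ is the solution of $\Sigma w=e_j$ and has at most $d+1$ nonzero entries. For a trial vector $w$, the residual $\Sigma w-e_j$ is, up to sign and scale, the population version of the dual variable of SDAR. We consider
$$
\Sigma_{R*}\,w=(e_j)_R,\qquad \|w\|_0\le d+1. \tag{1}
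$$
The same $|R|p$ queries set up (1) for every $j$. The true column always solves (1), and the task is to choose $R$ so that few other vectors do.

### 2.3 Landmark Loreg for generic matrices

Algorithm 1 maintains a global set $F$ of unresolved vertices, initially $[p]$. For $i\notin F$, the column $\Omega_{*i}$ is known. By symmetry, each vertex therefore knows its resolved neighbors. Put
$$
m=\big\lceil4(2d+1)\{d+\log(p+1)\}+16\log p\big\rceil .
$$

**Algorithm 1.** Call $\mathrm{Resolve}([p],\emptyset,\emptyset)$, where $\mathrm{Resolve}(U,R,A)$ is as follows.

1. If $|U|\le m$, set $W=U$. Otherwise, let $W$ consist of $A$ and $m$ independent uniform draws from $U$. Query $\Sigma_{WU}$. Set $R'=R\cup W$ and $I=U\setminus\mathrm{cl}_W(R)$.
2. While some $A'\subseteq U\cap F$ has $\operatorname{rank}\Sigma_{R'A'}<|A'|\le2d+2$, call $\mathrm{Resolve}(U\cap F\cap\mathrm{cl}_{R'}(A'),\,R',\,A')$.
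3. For each $j\in I\cap F$ in turn, query $\Sigma_{R'i}$ for the resolved neighbors $i$ of $j$. Find $x$ supported on $U\cap F$ such that
$$
\Sigma_{R'*}\,x=(e_j)_{R'}-\sum_{i\notin F}\Omega_{ij}\Sigma_{R'i},\qquad\|x\|_0\le d+1. \tag{2}
$$
Record $\Omega_{ij}=x_i$ for $i\in F$, and remove $j$ from $F$.

*Safeguard.* If a call with $|U|>m$ finds $|I|<|U|/2$, or is about to recurse on more than $|U|/2$ vertices, abandon the recursion, query all of $\Sigma$, and invert it.

### 2.4 Landmark Loreg for attractive matrices

Suppose that $G$ is connected and $\Omega_{ij}\le0$ for $i\ne j$. Then all entries of $\Sigma$ are positive (Berman and Plemmons, 1994). Fix a vertex $o$, query $h=\Sigma_{*o}$, and put $H=\operatorname{diag}(h)$. The matrix $H\Omega H$ has graph $G$ and satisfies $H\Omega H\mathbf 1=h_oe_o$. Each entry of its inverse costs one query. After this standard rescaling, we may therefore assume that
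$$
\Omega=L+g\,e_oe_o^\top \tag{3}
$$
for a Laplacian $L$ on $G$ and a number $g>0$.

A *candidate* for a vertex $j\ne o$ is a vector
$$
w=\sum_{a\in J}\beta_a(e_j-e_a),\qquad J\subseteq[p]\setminus\{j\},\quad1\le|J|\le d,\quad\beta_a>0.
$$
When the graph is known to be unweighted, we allow only $\beta_a=1$. The candidate *generates* the pairs $(j,a)$ with $a\in J$. Its residual is $\rho_w=\Sigma w-e_j$, and it *survives* $R$ if $\rho_w$ vanishes on $R$. Let $P(R)$ be the set of pairs generated by surviving candidates. It can be computed from $\Sigma_{R*}$.

**Algorithm 2.** The input is a threshold $Q$. Put $\Lambda=(2d+3)\log(p+1)$, $R=\emptyset$, and $q(y)=1/p$ for all $y$.

1. While $|P(R)|>2Q$, do the following.
   - (a) Draw a pair uniformly from $P(R)$ and choose a surviving candidate $w$ that generates it.
   - (b) Query the columns of $\Sigma$ in $\operatorname{supp}(w)$ and compute $Z=\operatorname{supp}(\rho_w)$.
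   - (c) If $q(Z)\ge2$, query all of $\Sigma$, invert it, and stop.
   - (d) Independently for each $y\in Z$, with probability $\min\{1,\Lambda q(y)\}$, add $y$ to $R$ and query its row. Then double $q(y)$ for every $y\in Z$.
2. Query the diagonal of $\Sigma$ and the entries in $P(R)$. Return the positive definite matrix that vanishes outside these positions and their transposes, and whose inverse has the queried values.

Step 2 is the convex covariance selection problem of Dempster (1972).

## 3 Theoretical results

We use the following conditions.

- **(A1)** The graph $G$ is connected and has maximum degree at most $d$, where $d$ is known.
- **(A2)** (Genericity) For all $A,R\subseteq[p]$, the rank of $\Sigma_{RA}$ equals the smallest size of a set that separates $A$ from $R$.
- **(A3)** (Attractiveness) $\Omega_{ij}\le0$ for all $i\ne j$.
- **(A4)** (Unit conductances) $\Omega=L+e_oe_o^\top$ for a known vertex $o$, where $L$ is the unweighted Laplacian of $G$.

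Sullivant et al. (2010) prove that the rank in (A2) never exceeds the smallest separator size, and that equality holds for generic $\Omega$ with graph $G$. In particular, (A2) holds outside a set of Lebesgue measure zero. None of the conditions involves treewidth, eigenvalues, or edge strengths.

### 3.1 Query complexity

**Theorem 1 (Generic matrices).** Under (A1) and (A2), Algorithm 1 recovers $\Omega$ at cost
$$
O\big(d^2(d+\log p)\,p\log p\big).
$$

**Remark 1.** For fixed $d$, the bound is $O(p\log^2p)$ on every connected graph, including expanders. Proposition 1(i) below shows that it is optimal up to the logarithmic factors.

The next two theorems do not assume genericity. In each, the threshold $Q$ is an explicit function of $p$ and $d$, given in the proof.

**Theorem 2 (Unit conductances).** Under (A1) and (A4), Algorithm 2 recovers $\Omega$ at cost $O((dp\log p)^{3/2})$.

**Theorem 3 (Attractive matrices).** Under (A1) and (A3), Algorithm 2 recovers $\Omega$ at cost $O_d(p^{2-1/(d+1)}\log^3p)$.

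### 3.2 Effective resistance queries

An effective resistance query returns $r(u,v)=(e_u-e_v)^\top L^{+}(e_u-e_v)$, where $L^+$ is the pseudoinverse of $L$.

**Corollary 1 (Network reconstruction).** A connected network of maximum degree $d$, together with its conductances, can be reconstructed from effective resistance queries at cost

1. $O((dp\log p)^{3/2})$, if all conductances equal one;
2. $O_d(p^{2-1/(d+1)}\log^3p)$, for arbitrary positive conductances;
3. $O(d^2(d+\log p)\,p\log p)$, for Lebesgue-almost every choice of conductances.

**Remark 2.** The exponent $3/2$ in the first part is the one that Mathieu and Zhou (2013) obtain for shortest-path distances. Their proof uses balls of the graph metric. In ours, this role is played by the regions that a sandpile fills.

### 3.3 Discussion on the assumptions

**Proposition 1 (Lower bounds).** Every algorithm that recovers $G$ has worst-case cost

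- (i) at least $(p-1)/2$ under (A1) and (A2) with $d=2$;
- (ii) at least $\binom{p/3}{2}$ under (A1) alone with $d=4$, when $3$ divides $p$;
- (iii) at least $\binom{p-1}{2}$ over connected attractive models with at most $p$ edges.

By (ii), bounded degree alone does not give a subquadratic bound, although adding either genericity or attractiveness does. By (iii), the degree bound in Theorem 3 cannot be replaced by a bound on the number of edges.

## 4 Conclusion

We have shown that a generic precision matrix on any connected bounded-degree graph is recoverable from a near-linear number of covariance queries. Subquadratically many queries suffice for all connected attractive models of bounded degree, and hence for all such resistor networks. In both settings, the queries are guided by the exact residuals of nodewise $L_0$ regressions.

Three questions remain. The first is whether a near-linear bound holds for unit conductances. The second is whether the exponent in Theorem 3 can be made independent of $d$. The third is whether the exhaustive search can be replaced by a procedure whose running time is polynomial in both $p$ and $d$. Our analysis also relies on exact answers and gives no guarantee for noisy ones.

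## Supplementary Materials

## 5 Theoretical proofs

**Lemma 1.** Assume (A2). Let $A,R\subseteq[p]$ and $k=\operatorname{rank}\Sigma_{RA}$. There is a set $C$ with $|C|=k$ such that $\mathrm{cl}_R(A)$ is the union of $C$ and all components of $G-C$ that contain no vertex of $R$.

*Proof of Lemma 1.* Put $\Phi=\mathrm{cl}_R(A)$. Since $\operatorname{rank}\Sigma_{R\Phi}=k$, some set $C$ of size $k$ separates $\Phi$ from $R$. The union $\Phi'$ in the statement consists of all vertices that $C$ separates from $R$. Hence $\Phi\subseteq\Phi'$, and (A2) gives $\operatorname{rank}\Sigma_{R\Phi'}\le k$. The column spaces of $\Sigma_{R\Phi}$ and $\Sigma_{R\Phi'}$ therefore coincide, so $\Phi'\subseteq\Phi$. ∎

*Proof of Theorem 1.* For a call $\mathrm{Resolve}(U,R,A)$, write $\Phi=\mathrm{cl}_R(A)$ and $k=\operatorname{rank}\Sigma_{RA}$. We claim that, at the start of each call, $\Sigma_{RU}$ has been queried and
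$$
A\subseteq U=\Phi\cap F,\qquad k\le2d+1,\qquad k<|U|. \tag{4}
$$
This holds for the first call, where $\Phi=[p]$ and $k=0$. For a recursive call, $R\subseteq R'$ and $A'\subseteq\Phi$ give $\mathrm{cl}_{R'}(A')\subseteq\mathrm{cl}_R(A')\subseteq\Phi$. Thus the set passed to the call contains all unresolved vertices of $\mathrm{cl}_{R'}(A')$. The remaining parts of the claim follow from Steps 1 and 2. Since $A\subseteq W\subseteq\Phi$, we also have $\operatorname{rank}\Sigma_{WR}=k$.

*Correctness of Step 3.* Let $C$ be the set given by Lemma 1 for $\Phi$. If $v\in C$, then $C$ separates $W$ from $R\cup\{v\}$. Hence $\operatorname{rank}\Sigma_{W,R\cup\{v\}}\le k$, which means that $v\in\mathrm{cl}_W(R)$. It follows that $I$ is disjoint from $C$. By Lemma 1,
$$
N[j]\subseteq\Phi\qquad\text{for every }j\in I.
$$
The restriction of $\Omega_{*j}$ to $F$ is therefore supported on $U\cap F$, and it solves (2). Two different solutions of (2) would differ by a nonzero vector in the kernel of $\Sigma_{R'*}$, supported on at most $2d+2$ vertices of $U\cap F$. No such vector exists after Step 2. Thus Step 3 records the true column.

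Every completed call leaves all vertices of its set $I$ resolved. In the first call, Lemma 1 and connectedness give $\mathrm{cl}_W(\emptyset)=\emptyset$, so $I=[p]$.

*The recursion.* Suppose that $|U|\le m$. Then $W=U$, and $\Sigma_{R'A'}$ contains the nonsingular matrix $\Sigma_{A'A'}$, so there is no recursive call. By Lemma 1, the set $\mathrm{cl}_W(R)$ contains at most $k$ vertices of $W$. Together with (4), this gives
$$
|I|\ge|U|-k\ge1. \tag{5}
$$
If $|U|>m$, the safeguard ensures that $|I|\ge|U|/2$ and that each recursive call has at most $|U|/2$ vertices. Hence every call makes progress, and the recursion has at most $\ell=\lfloor\log_2p\rfloor+1$ levels.

Calls on one level run one after another, so their sets $I$ are disjoint. In particular, there are at most $p\ell\le p^2$ calls.

*The safeguard is rarely used.* Fix a call with $|U|>m$ and condition on the past. Let $\mathcal S$ be the family of all unions of components of $G-C$, over all sets $C$ with $|C|\le2d+1$. For nonempty $C$, the graph $G-C$ has at most $d|C|$ components, because $G$ is connected. Therefore
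$$
|\mathcal S|\le(p+1)^{2d+1}\,2^{d(2d+1)}.
$$
A set containing more than $|U|/4$ vertices of $U$ misses $W$ with probability at most $e^{-m/4}$. By the choice of $m$, with probability at least $1-p^{-4}$, every member of $\mathcal S$ that misses $W$ contains at most $|U|/4$ vertices of $U$.

On this event, apply Lemma 1 to $\mathrm{cl}_W(R)$ and to any $\mathrm{cl}_{R'}(A')$ in Step 2. Each is the union of at most $2d+1$ vertices and a member of $\mathcal S$ that misses $W$. Each thus contains at most $|U|/4+2d+1\le|U|/2$ vertices of $U$, and this call does not trigger the safeguard. Summing over the calls, the safeguard is used with probability at most $p^{-2}$. It adds at most one to the cost.

*Counting queries.* We have $|W|\le2m$ and $m\ge(2d+1)^2$. If $|U|>m$, Step 1 uses at most $2m|U|\le4m|I|$ queries. If $2k\le|U|\le m$, it uses at most $|U|^2\le2m|I|$ queries by (5). If $|U|<2k$ and $|U|\le m$, it uses at most $4k^2\le4m|I|$ queries. Summing over calls and levels, Step 1 uses $O(mp\ell)$ queries.

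Step 3 is applied once to each vertex and uses at most $d|R'|\le2dm\ell$ queries for it. The total is $O(dmp\ell)=O(d^2(d+\log p)p\log p)$. ∎

We now turn to Algorithm 2 and assume (3). For $j\ne o$, the true column $\Omega e_j=Le_j$ is a candidate with zero residual. Since $\Sigma e_o=\mathbf 1/g$ and every candidate has zero sum, a candidate $w$ for $j$ satisfies
$$
\rho_w(o)=0,\qquad L\rho_w=w-Le_j. \tag{6}
$$

A *capacity* is a function $c:[p]\to[0,\infty)$. Given $c$ and $\varepsilon>0$, call a candidate *light* if $c(\operatorname{supp}\rho_w)\le\varepsilon$, and *heavy* otherwise. The capacity appears only in the analysis.

**Lemma 2.** Algorithm 2 always returns $\Omega$. Suppose that, for some $c$ and $\varepsilon$, the light candidates generate at most $Q$ pairs. Then its cost is
$$
O\big(Q+\{1+\varepsilon^{-1}c([p])\log p\}\,dp\log p\big).
$$

*Proof of Lemma 2.* True columns always survive, and every edge has an endpoint other than $o$. Hence $P(R)$ contains every edge in some orientation, and $\Omega$ satisfies the requirements of Step 2. If $\Omega'$ also satisfies them and $\Sigma'=(\Omega')^{-1}$, then
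$$
0=\operatorname{tr}\{(\Omega-\Omega')(\Sigma'-\Sigma)\}=\|\Sigma^{1/2}(\Omega-\Omega')(\Sigma')^{1/2}\|_F^2 .
$$
Thus $\Omega'=\Omega$.

We next bound the probability of stopping in Step 1(c). For fixed $j$ and $J$, the coordinates of $\rho_w$ are affine functions of $\beta\in\mathbb R^{|J|}$. The set of coordinates that vanish at $\beta$ is determined by the affine subspace on which they all vanish. This subspace is cut out by at most $d$ of them. Hence the residuals of all candidates have at most $(p+1)^{2d+1}$ different supports.

Fix one such support $Z_0$, and let $q_0$ denote the initial weights. The process
$$
1\{Z_0\cap R=\emptyset\}\exp\big[\Lambda\{q(Z_0)-q_0(Z_0)\}\big]
$$
is a nonnegative supermartingale that starts at one. Indeed, an iteration that increases $q(Z_0)$ by $\delta$ adds no vertex of $Z_0$ to $R$ with probability at most $e^{-\Lambda\delta}$. If Step 1(c) stops with $Z=Z_0$, then $Z_0\cap R=\emptyset$ and the process is at least $e^{\Lambda}$. By the maximal inequality and a union bound, the algorithm stops there with probability at most $p^{-2}$. This adds at most one to the cost.

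A weight is doubled only when it is below two, so all weights stay below four. The potential $\sum_yc(y)\log_2\{pq(y)\}$ starts at zero, never decreases, and is at most $c([p])\log_2(4p)$. Each completed iteration with a heavy candidate increases it by more than $\varepsilon$. Hence at most
$$
t=1+\varepsilon^{-1}c([p])\log_2(4p)
$$
iterations choose a heavy candidate.

While $|P(R)|>2Q$, at least half of the pairs in $P(R)$ are generated by no light candidate. Each iteration therefore chooses a heavy candidate with conditional probability at least $1/2$, and the expected number of iterations is at most $2t$. Step 1(b) uses at most $(d+1)p$ queries, and Step 1(d) uses at most $2\Lambda p$ in conditional expectation. Step 2 uses at most $2Q+p$ queries. ∎

It remains to construct a capacity for which the light candidates generate few pairs. We use a sandpile in which each vertex $y\ne o$ holds at most $c(y)$ units of mass and $o$ is a sink. For a vector $\mu\ge0$, call $u$ *feasible for $\mu$* if
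$$
u\ge0,\qquad u(o)=0,\qquad(\mu-Lu)(y)\le c(y)\quad\text{for all }y\ne o.
$$
The next lemma collects standard properties.

**Lemma 3.** There is a least feasible function $u_\mu$. Put $\sigma_\mu=\mu-Lu_\mu$ and $S_\mu=\operatorname{supp}(u_\mu)$.

1. We have $\sigma_\mu=c$ on $S_\mu$ and $\sigma_\mu\ge0$ everywhere. Moreover, $c(S_\mu)\le\sigma_\mu([p])=\mu([p])$.
2. Both $u_\mu$ and $\sigma_\mu$ are supported on $B_\mu=\operatorname{supp}(\mu)\cup\bigcup_{y\in S_\mu}N[y]$.
3. Increasing $c$ can only shrink $S_\mu$.

*Proof of Lemma 3.* The solution of $Lu=\mu$ on $[p]\setminus\{o\}$ with $u(o)=0$ is nonnegative by the maximum principle, so it is feasible. If $u$ and $u'$ are feasible and $u(y)\le u'(y)$, then $\{L\min(u,u')\}(y)\ge(Lu)(y)$. Hence $\min(u,u')$ is feasible. The feasible set is closed, so some feasible function minimizes $u([p])$, and this function is the least one.

If $u_\mu(y)>0$ and $\sigma_\mu(y)<c(y)$, then slightly lowering $u_\mu(y)$ preserves feasibility, which is impossible. If $u_\mu(y)=0$, then $\sigma_\mu(y)\ge\mu(y)\ge0$. Also, $\mathbf 1^\top L=0$. These facts prove the first part. The second part follows from the definition of $L$. The third holds because increasing $c$ enlarges the feasible set. ∎

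We abbreviate $\sigma_{e_a}$ to $\sigma_a$, which is a probability vector. The following lemma is the main step. It says that transporting mass by a potential whose support has small capacity has little effect on where the mass finally settles.

**Lemma 4.** Let $u$ be feasible for $\mu$, and let $B$ contain the supports of $u$ and of $\mu-Lu$. Suppose that $\rho(o)=0$ and $e_a\le\mu+L\rho$. Then
$$
\sigma_a(B)\ge1-2c(\operatorname{supp}\rho).
$$

*Proof of Lemma 4.* Put $Z=\operatorname{supp}\rho$, $\tau=\mu-Lu$, and $\phi=u_{e_a}-u-\rho$. Then $\phi(o)=0$ and
$$
L\phi=(e_a-\sigma_a)-(\mu-\tau)-L\rho\le\tau-\sigma_a. \tag{7}
$$
Let $E=[p]\setminus(B\cup Z)$. On $E$, we have $\tau=0$ and $\phi=u_{e_a}\ge0$. Put $T=E\cup\{y:\phi(y)>0\}$. Then $\phi\ge0$ on $T$ and $\phi\le0$ outside $T$, so
$$
\sum_{y\in T}(L\phi)(y)=\sum_{y\in T}\ \sum_{x\in N(y)\setminus T}\gamma_{xy}\{\phi(y)-\phi(x)\}\ge0 .
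$$
Summing (7) over $T$ therefore yields
$$
\sigma_a(E)\le\sum_{y\in T\setminus E}\{\tau(y)-\sigma_a(y)\}.
$$
Every $y\in T\setminus E$ has $\phi(y)>0$. Hence $y\ne o$ and $\tau(y)\le c(y)$. If $y\notin Z$, then $u_{e_a}(y)>u(y)\ge0$, so $\sigma_a(y)=c(y)$ and the summand is nonpositive. If $y\in Z$, the summand is at most $c(y)$. Thus $\sigma_a(E)\le c(Z)$. Finally, $\sigma_a(Z)\le c(Z)$ because $o\notin Z$. The lemma follows since $B$, $E$ and $Z$ cover $[p]$. ∎

**Lemma 5.** Let $\mu_1,\dots,\mu_p\ge0$ each have total mass at most $D$, and suppose that each vertex lies in at most $d+1$ of their supports. For every $s>0$, there is a capacity with $c([p])\le s\log_2(2p)$ for which each vertex lies in at most
$$
M=(d+1)(1+2Dp/s)
$$
of the sets $B_{\mu_j}$. Consequently, $\sum_j\sigma_a(B_{\mu_j})\le M$ for every $a$.

*Proof of Lemma 5.* Start with $c=0$. Call a vertex *crowded* if it lies in more than $2Dp/s$ of the sets $S_{\mu_j}$. While the set $X$ of crowded vertices is nonempty, add $s/|X|$ to the capacity of each vertex in $X$.

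After this change, no vertex outside $X$ is crowded, by the third part of Lemma 3. The first part gives $|S_{\mu_j}\cap X|\le D|X|/s$ for every $j$. Summing over $j$ shows that fewer than $|X|/2$ vertices remain crowded. The process therefore ends after at most $\log_2(2p)$ rounds, each of which adds total capacity $s$.

If $y\in B_{\mu_j}$, then either $y\in\operatorname{supp}(\mu_j)$ or one of the at most $d+1$ vertices of $N[y]$ belongs to $S_{\mu_j}$. This gives the bound $M$. Averaging this bound against $\sigma_a$ proves the last claim. ∎

*Proof of Theorem 2.* Apply Lemma 5 with $D=d$ and
$$
\mu_j=1_{N(j)}+(d-|N(j)|)\,e_j .
$$
Take $\varepsilon=1/4$. Let $w=|J|e_j-1_J$ be a light candidate for $j$. By (6),
$$
\mu_j+L(-\rho_w)=1_J+(d-|J|)\,e_j\ \ge\ e_a\qquad\text{for every }a\in J.
$$
Lemma 4, with $u=u_{\mu_j}$ and $B=B_{\mu_j}$, gives $\sigma_a(B_{\mu_j})\ge1/2$. By Lemma 5, for each $a$ this inequality holds for at most $2M$ indices $j$. The light candidates therefore generate at most
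$$
Q=2Mp=2(d+1)(1+2dp/s)\,p
$$
pairs. By Lemma 2, the cost is
$$
O\big(dp\log p+d^2p^2/s+s\,dp\log^3p\big).
$$
Taking $s=(dp)^{1/2}(\log p)^{-3/2}$ completes the proof. ∎

*Proof of Theorem 3.* Apply Lemma 5 with $D=2d^2$ and $\mu_j=De_j$, and write $B_j=B_{\mu_j}$. Take $\varepsilon=1/(8d+4)$. Draw an arrow from $a$ to $b$ if $\sigma_a(B_b)\ge1/(2D)$. By Lemma 5, at most $2DM$ arrows leave each vertex.

Fix $j\ne o$, and let $\mathcal J$ be the family of sets $J$ belonging to light candidates for $j$. A *sunflower* is a family of distinct sets whose pairwise intersections all equal one set $Y$. Its *petals* are the members with $Y$ removed. We bound the size of a sunflower in $\mathcal J$. Discard the empty petal, if there is one, and the at most $d$ petals that meet $N(j)$.

We claim that, among any $2d+1$ remaining petals $\Pi_1,\dots,\Pi_{2d+1}$, some two are joined by an arrow. Let $\rho_1,\dots,\rho_{2d+1}$ be the residuals of corresponding light candidates. By (6), the vector $L\rho_l$ is strictly negative on $\Pi_l$ and is otherwise supported on $Y\cup N[j]$. The latter set is disjoint from these petals and has at most $2d$ elements.

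Hence some nontrivial linear combination $\rho=\sum_l\lambda_l\rho_l$ has $L\rho=0$ on $Y\cup N[j]$. The vector $z=L\rho$ is nonzero and supported on the petals. On each petal it is either identically zero or of constant sign. Also,
$$
\rho(o)=0,\qquad c(\operatorname{supp}\rho)\le(2d+1)\varepsilon=1/4 .
$$

Rescale $\rho$ so that $z(a)=1=\|z\|_\infty$ for some $a$. Let $A$ be the union of the $2d$ petals that do not contain $a$. Then $|A|\le D$ and $e_a\le1_A+L\rho$. The function $u=D^{-1}\sum_{b\in A}u_{\mu_b}$ is feasible for $1_A$, because
$$
1_A-Lu=D^{-1}\sum_{b\in A}\sigma_{\mu_b}\le c\qquad\text{outside }o.
$$
Both $u$ and $1_A-Lu$ are supported on $\bigcup_{b\in A}B_b$. By Lemma 4, this union has $\sigma_a$-mass at least $1/2$. Thus there is an arrow from $a$ to some $b\in A$, which proves the claim.

Form a graph on the remaining petals, joining two petals when an arrow connects them. At most $2dDM$ arrows leave each petal, so this graph has average degree at most $4dDM$. By the claim, it has no independent set of size $2d+1$. Turán's theorem states that a graph with $n$ vertices and average degree $\bar d$ has an independent set of size at least $n/(\bar d+1)$. Hence every sunflower in $\mathcal J$ has at most
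$$
t_0=\lceil2d(4dDM+1)\rceil+d+1
$$
members.

Erdős and Rado (1960) proved that more than $k!\,t_0^k$ distinct sets of size $k$ contain a sunflower with $t_0+1$ members. Summing over $k\le d$ gives $|\mathcal J|\le d\cdot d!\,t_0^d$. The light candidates therefore generate at most $Q=d^2\,d!\,t_0^d\,p$ pairs.

Take $s=p^{d/(d+1)}$. Then $t_0=O_d(p^{1/(d+1)})$ and $Q=O_d(p^{2-1/(d+1)})$. Lemma 2 gives cost $O_d(Q+sp\log^3p)=O_d(p^{2-1/(d+1)}\log^3p)$. ∎

*Proof of Corollary 1.* Fix $o$ and put $\Omega=L+e_oe_o^\top$. This matrix is positive definite and attractive, has graph $G$, and satisfies
$$
\Sigma_{uv}=1+\tfrac12\{r(u,o)+r(v,o)-r(u,v)\}.
$$
A covariance query thus costs at most three resistance queries. The first two parts follow from Theorems 2 and 3.

For the third part, we verify (A2) for almost all conductances. Fix $A$ and $R$, and let $k\ge1$ be the smallest size of a separator. By Sullivant et al. (2010), the rank of $\Sigma_{RA}$ is always at most $k$. Moreover, some $k\times k$ minor of $\Sigma_{RA}$ is a nonzero rational function on the linear space of symmetric matrices supported on $G$ and the diagonal.

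The attractive positive definite matrices with graph $G$ form a nonempty open subset of this space, so the minor is nonzero at one of them. Rescale that matrix as in Section 2.4 and divide it by $g$. These operations multiply the minor by a nonzero number and produce a matrix of the form $L+e_oe_o^\top$. Hence the minor is a nonzero rational function of the conductances and vanishes only on a null set. There are finitely many pairs $(A,R)$, so Theorem 1 applies almost everywhere. ∎

*Proof of Proposition 1.* (i) Let $\Omega$ be generic on a path. If two vertices occur in no query, exchanging their labels preserves all answers and preserves (A1) and (A2). It changes the edge set because $p\ge4$. Thus at least $p-1$ vertices must occur in queries.

(ii) Take a path with $p/3$ vertices and attach two leaves $a_l,b_l$ to its $l$th vertex. Let $\Omega_0$ be $5I$ minus the adjacency matrix, which is positive definite. Each $v_l=e_{a_l}-e_{b_l}$ is an eigenvector of $\Omega_0$ with eigenvalue $5$. For $l<l'$, define
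$$
\Sigma^{ll'}=\Omega_0^{-1}+\tfrac1{20}\big(v_lv_{l'}^\top+v_{l'}v_l^\top\big).
$$
This matrix agrees with $\Omega_0^{-1}$ on the orthogonal complement of $\{v_l,v_{l'}\}$. On their span, it has eigenvalues $1/5\pm1/10$. It is therefore positive definite, and its inverse differs from $\Omega_0$ only on the four leaves. The graph of the inverse is connected, has maximum degree at most four, and contains the new edge $a_la_{l'}$.

However, $\Sigma^{ll'}$ differs from $\Omega_0^{-1}$ only on $\{a_l,b_l\}\times\{a_{l'},b_{l'}\}$ and its transpose. These sets of entries are disjoint for different pairs $l<l'$. On input $\Omega_0^{-1}$, a correct algorithm must query an entry in each of them.

(iii) Let $\Omega_0=L+e_oe_o^\top$ for the unweighted star with center $o$. For two leaves $u$ and $v$, add the edge $uv$ and give each of $uv$, $ou$ and $ov$ conductance $2/3$. Since
$$
\begin{pmatrix}4/3&-2/3\\-2/3&4/3\end{pmatrix}^{-1}=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},
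$$
the only entries of the covariance matrix that change are $\Sigma_{uv}$ and $\Sigma_{vu}$. On input $\Omega_0^{-1}$, every pair of leaves must therefore be queried. ∎

## References

Alon, N., Awerbuch, B., Azar, Y., Buchbinder, N., and Naor, J. (2009), "The online set cover problem," *SIAM Journal on Computing*, 39, 361–370.

Bennett, H., Black, M., Nayyeri, A., and Warton, E. (2025), "Graph inference with effective resistance queries," arXiv:2502.18350.

Berman, A. and Plemmons, R. J. (1994), *Nonnegative Matrices in the Mathematical Sciences*, SIAM, Philadelphia.

Dempster, A. P. (1972), "Covariance selection," *Biometrics*, 28, 157–175.

Donoho, D. L. and Elad, M. (2003), "Optimally sparse representation in general (nonorthogonal) dictionaries via $\ell^1$ minimization," *Proceedings of the National Academy of Sciences*, 100, 2197–2202.

Erdős, P. and Rado, R. (1960), "Intersection theorems for systems of sets," *Journal of the London Mathematical Society*, 35, 85–90.

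Haussler, D. and Welzl, E. (1987), "$\varepsilon$-nets and simplex range queries," *Discrete and Computational Geometry*, 2, 127–151.

Huang, J., Jiao, Y., Liu, Y., and Lu, X. (2018), "A constructive approach to $L_0$ penalized regression," *Journal of Machine Learning Research*, 19, 403–439.

Kannan, S., Mathieu, C., and Zhou, H. (2018), "Graph reconstruction and verification," *ACM Transactions on Algorithms*, 14(4).

Kelner, J., Koehler, F., Meka, R., and Moitra, A. (2020), "Learning some popular Gaussian graphical models without condition number bounds," in *Advances in Neural Information Processing Systems*; arXiv:1905.01282.

Lauritzen, S. L. (1996), *Graphical Models*, Oxford University Press, New York.

Levine, L. and Peres, Y. (2009), "Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile," *Potential Analysis*, 30, 1–27.

Lugosi, G., Truszkowski, J., Velona, V., and Zwiernik, P. (2021), "Learning partial correlation graphs and graphical models by covariance queries," *Journal of Machine Learning Research*, 22.

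Mathieu, C. and Zhou, H. (2013), "Graph reconstruction via distance oracles," in *International Colloquium on Automata, Languages, and Programming*.

Meinshausen, N. and Bühlmann, P. (2006), "High-dimensional graphs and variable selection with the lasso," *The Annals of Statistics*, 34, 1436–1462.

Misra, S., Vuffray, M., and Lokhov, A. Y. (2020), "Information theoretic optimal learning of Gaussian graphical models," in *Conference on Learning Theory*; arXiv:1703.04886.

Shu, H., Chen, Z., Zhang, Y., and Zhu, H. (2024), "Nodewise Loreg: Nodewise $L_0$-penalized regression for high-dimensional sparse precision matrix estimation," arXiv:2406.06481.

Sullivant, S., Talaska, K., and Draisma, J. (2010), "Trek separation for Gaussian graphical models," *The Annals of Statistics*, 38, 1665–1685.

Thorup, M. and Zwick, U. (2001), "Compact routing schemes," in *ACM Symposium on Parallel Algorithms and Architectures*.
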